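\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the sign-sequence bounds in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The sign-sequence constant of a normed space measures how close to the origin all partial sums of a sequence of vectors of norm at most $1$ can be kept by a choice of signs. Lund and Magazinov proved that it is at most $2$ in every normed plane, and exactly $\sqrt 3$ in the Euclidean plane.

We prove both upper bounds by one direct induction, and the lower bound by expanding two squares. A refinement shows that the Euclidean constant for sequences of length $n$ is $\sqrt{3-2^{2-n}}$.
\end{abstract}

\section{Introduction}

Let $B$ be the closed unit ball of a real normed space $L$ of finite dimension. For vectors $v_1, \ldots, v_n \in L$ and signs $\varepsilon_1, \ldots, \varepsilon_n \in \{-1,+1\}$, we write
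$$s_k = \varepsilon_1 v_1 + \ldots + \varepsilon_k v_k \qquad (1 \leq k \leq n).$$
The \textit{sign-sequence constant} $SS(L)$ is the smallest $t$ for which every finite sequence in $B$ has signs with $s_1, \ldots, s_n \in tB$.

In dimension $d$, B\'ar\'any and Grinberg \cite{BG} obtained the bound $SS(L) \leq 2d-1$. By a theorem of Chobanyan \cite{Ch}, any such bound carries over to the Steinitz problem, where one chooses an order instead of signs. For Euclidean space $\mathbb E^d$, a recent preprint \cite{OA} announces $SS(\mathbb E^d) = O(\sqrt d)$.

In the plane, the inequality $SS(\mathbb E^2) \leq \sqrt 3$ goes back to Dvoretzky and Hanani \cite{DH}, as recorded in \cite[\S 1.2]{Ha}. For unit vectors in any normed plane, Swanepoel \cite{Sw} kept the partial sums of even index in $2B$, and B\'ar\'any, Ginzburg and Grinberg \cite{BGG} did so for odd index. Our purpose is to simplify the proofs of the following two theorems of Lund and Magazinov \cite{LM}.

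\begin{thm}\label{thm:arbitrary}
Every real normed plane $L$ satisfies
$$SS(L) \leq 2.$$
\end{thm}

\begin{thm}\label{thm:euclidean}
The Euclidean plane satisfies
$$SS(\mathbb E^2) = \sqrt 3.$$
\end{thm}

The two coordinate vectors in the $l_1$ norm show that the constant in Theorem \ref{thm:arbitrary} cannot be lowered.

The upper bounds in \cite{LM} are obtained by following a set of possible partial sums along the sequence. This takes two auxiliary notions (trapping families and admissible sets), a maximality argument to update the set, and a separate induction to recover the signs. None of these is needed here. We shorten the sequence by one term, and the induction hypothesis is the theorem itself. The lower bound in \cite{LM} uses a growth estimate up to radius $\sqrt 2$, followed by a final step of another kind. We use one rule at every step, under which the squared norm grows in arithmetic progression. The whole proof is in sections \ref{sec:merging}--\ref{sec:lower}, and it relies on no outside result.

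Several ingredients are borrowed. Lemma \ref{lem:three} and its short proof come from \cite{LM}, as do the use of the parallelogram law and the idea of penalizing the first change of sign. Replacing vectors by a short signed sum also occurs there, and it is a folklore way to bound the last sum $s_n$. We have not seen the text of \cite{DH}, which may well argue similarly, so we claim no priority for the Euclidean case of the induction in section \ref{sec:upper}.

In section \ref{sec:length}, which is not needed for the two theorems, we find the exact Euclidean constant for each length $n$. To our knowledge this value is new.

\section{Merging two vectors}\label{sec:merging}

Let $i<j$ and $\sigma \in \{-1,+1\}$. To \textit{merge} $v_i$ and $v_j$ into $v_i + \sigma v_j$, put this vector in the place of $v_i$ and delete $v_j$. Signs for the shorter sequence give signs for the original one: if the merged vector has sign $\varepsilon$, set $\varepsilon_i = \varepsilon$ and $\varepsilon_j = \sigma\varepsilon$, and let the other vectors keep their signs. Writing $s'_1, \ldots, s'_{n-1}$ for the signed partial sums of the shorter sequence, we have
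\begin{equation}\label{eq:merge}
s_k = s'_{k-1} \qquad \text{for } j \leq k \leq n.
\end{equation}

\begin{lem}\label{lem:three}
If $L$ is a plane, then among any three vectors $u,v,w \in B$ there are two whose sum or difference lies in $B$.
\end{lem}

\begin{proof}
The vectors are linearly dependent. After permuting and negating them, which does not affect the assertion, we can scale the dependence to read $u + bv + cw = \mathbf 0$ with $1 \geq b \geq c \geq 0$. Then
\[ \|u+v\| = \|(1-b)v - cw\| \leq 1-b+c \leq 1. \qedhere \]
\end{proof}

\section{Upper bounds in the plane}\label{sec:upper}

Let $L$ be a normed plane. Put $t = \sqrt 3$ if $L = \mathbb E^2$, and $t=2$ otherwise. We show by induction on $n$ that any $v_1, \ldots, v_n \in B$ have signs with $s_1, \ldots, s_n \in tB$. The sum $s_1$ always lies in $B$, so let $n \geq 2$.

\medskip
\noindent {\bf Case 1.} One of $v_1 \pm v_2$ lies in $B$. Merge $v_1$ and $v_2$ into that vector. The induction hypothesis and \eqref{eq:merge} give signs with $s_k \in tB$ for all $k \geq 2$.

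\medskip
\noindent {\bf Case 2.} Neither of $v_1 \pm v_2$ lies in $B$. Then $s_2 \in tB$ \emph{whatever the signs are}. For $t=2$ this is the triangle inequality, and in $\mathbb E^2$ we have
$$\|v_1 \pm v_2\|^2 = 2\|v_1\|^2 + 2\|v_2\|^2 - \|v_1 \mp v_2\|^2 < 3.$$
If $n=2$, we are done. Otherwise, merge two of $v_1, v_2, v_3$ into a vector of $B$, using Lemma \ref{lem:three}. The induction hypothesis and \eqref{eq:merge} give signs with $s_k \in tB$ for all $k \geq 3$.

\medskip
This proves Theorem \ref{thm:arbitrary} and the upper bound in Theorem \ref{thm:euclidean}. \qed

\section{Lower bound in the Euclidean plane}\label{sec:lower}

Letting $\delta \to 0$ in the next lemma completes the proof of Theorem \ref{thm:euclidean}.

\begin{lem}\label{lem:lower}
Let $0 < \delta \leq 1$ and $n \geq 2/\delta$. There are unit vectors $v_1, \ldots, v_n \in \mathbb E^2$ for which every choice of signs gives $\max_k \|s_k\|^2 \geq 3-\delta$.
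\end{lem}

\begin{proof}
Write $x_k = v_1 + \ldots + v_k$, and start with any unit vector $v_1$. Given $x_k$ with $\|x_k\| \geq 1$, choose a unit vector $v_{k+1}$ with
$$2 \langle x_k, v_{k+1} \rangle = \delta - 1.$$
This is possible because $\langle x_k, \cdot\, \rangle$ takes every value in $[-1,1]$ on the unit circle. Then
\begin{equation}\label{eq:squares}
\|x_k + v_{k+1}\|^2 = \|x_k\|^2 + \delta, \qquad \|x_k - v_{k+1}\|^2 = \|x_k\|^2 + 2 - \delta.
\end{equation}
In particular $\|x_{k+1}\| \geq 1$, so the construction continues.

If all signs are equal, then $\|s_n\|^2 = 1 + (n-1)\delta \geq 3-\delta$. Otherwise, the first change of sign produces a partial sum $\pm(x_k - v_{k+1})$, whose squared norm is at least $3-\delta$ by \eqref{eq:squares}.
\end{proof}

\section{Sequences of a given length}\label{sec:length}

Define $SS_n(L)$ in the same way as $SS(L)$, but for sequences of exactly $n$ vectors. The following refinement shows that no single finite sequence forces the value $\sqrt 3$, so the limit in section \ref{sec:lower} cannot be avoided.

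\begin{thm}\label{thm:length}
For every $n \geq 1$,
$$SS_n(\mathbb E^2) = \sqrt{3 - 2^{2-n}}.$$
\end{thm}

\begin{proof}
Put $\delta = 2^{2-n}$. For the lower bound, repeat the construction of Lemma \ref{lem:lower}, using $2^{k-1}\delta \leq 1$ in place of $\delta$ when choosing $v_{k+1}$. By \eqref{eq:squares}, $\|x_k\|^2 = 1 + (2^{k-1}-1)\delta$. Hence $x_n$ and all the vectors $x_k - v_{k+1}$ have squared norm exactly $3-\delta$, and every choice of signs reaches one of them or its negative. (This version, in which all the penalties are equal, is essentially the sequence of \cite{LM}.)

For the upper bound we allow arbitrary $v_1, \ldots, v_n \in \mathbb E^2$. Put
$$e_i = \max\{\|v_i\|^2 - 1,\, 0\}, \qquad E = e_1 + \ldots + e_n, \qquad T = 3 - \delta + E.$$
We show by induction on $n$ that there are signs with $\|s_k\|^2 \leq T$ for all $k$; vectors in $B$ give $E=0$. We always have $\|s_1\|^2 \leq 1+E \leq T$, so let $n \geq 2$. Shortening the sequence doubles $\delta$. Thus, after any merge that raises $E$ by at most $\delta$, the induction hypothesis gives signs for which all $\|s'_k\|^2 \leq 3 - 2\delta + (E + \delta) = T$.

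\medskip
\noindent {\bf Case 1.} $\|v_1 - \sigma v_2\|^2 > T$ for some sign $\sigma$. The parallelogram law gives
$$\|v_1 + \sigma v_2\|^2 < 4 + 2e_1 + 2e_2 - T \leq 1 + e_1 + e_2 + \delta.$$
So merging $v_1$ and $v_2$ into $v_1 + \sigma v_2$ raises $E$ by at most $\delta$, and \eqref{eq:merge} takes care of all $k \geq 2$.

\medskip
\noindent {\bf Case 2.} $\|s_2\|^2 \leq T$ for all signs. We may assume $n \geq 3$. Among three lines through the origin containing $v_1, v_2, v_3$, two meet at an angle of at most $\pi/3$. Hence, for some $i<j \leq 3$ and some sign $\sigma$,
$$\|v_i + \sigma v_j\|^2 \leq \|v_i\|^2 + \|v_j\|^2 - \|v_i\|\,\|v_j\| \leq \max\{\|v_i\|^2, \|v_j\|^2\}.$$
This merge does not raise $E$, and \eqref{eq:merge} takes care of all $k \geq 3$.
\end{proof}

\end{document}
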